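\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\dS}{\mbox{$dS$}}
\newcommand{\AdS}{\mbox{$AdS$}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vect}[1]{\mbox{\boldmath{$#1$}}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{(#1)} {\itshape #2}\par\medskip}

\begin{document}

\title{Rigidity of the Conformal Triality of de~Sitter, Minkowski and
Anti-de~Sitter Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Minkowski, \dS- and \AdS-spaces are dense in one conformal manifold, the
projectivized null cone $[\mathcal{N}]$. We prove a converse in every dimension
$n\ge3$. If a closed Lorentzian manifold contains dense conformal copies of two
null complete Einstein spaces whose cosmological constants have different signs
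(positive, zero or negative), then both spaces have constant curvature and the
manifold is a quotient of the Einstein static universe. No symmetry, causality
condition or regularity of the boundaries is assumed. We also classify the
closed manifolds in which each of the three standard spaces is dense. Exactly
$n+1$ of them serve for all three spaces. In four dimensions the triality
therefore takes place on $[\mathcal{N}]$ and on four other closed manifolds.
\end{abstract}

\section{Introduction}

In this paper we determine how far the conformal triality can go. Zhou and
Guo~\cite{ZG} described the Mink-, \dS- and \AdS-spaces as hyperplane sections of
the null cone $\mathcal{N}\subset\mathcal{M}^{2,4}$, and hence as dense open
subsets of $[\mathcal{N}]\subset\R P^5$. We ask whether other vacuum spacetimes
can be united in this way, and whether other manifolds can replace
$[\mathcal{N}]$.

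Let $(M,\hat g)$ be a smooth connected manifold of dimension $n\ge3$ with a metric
of indefinite signature. An \textit{Einstein domain} is an open set $X\subset M$
with a smooth function $\sigma>0$ on it, such that $g=\sigma^{-2}\hat g$ has
complete null geodesics and
\begin{equation}
  \Ric(g)=-(n-1)\,\eps\,g
\end{equation}
for a constant $\eps$. The set $X$ may be disconnected, and nothing is assumed
about $\partial X$ or the behaviour of $\sigma$ near it. Our Lorentzian signature
is $(+,-,\dots,-)$, so that $\eps$ has the sign of the cosmological constant. As
in \cite{ZG}, $\AdS^n$ is the quadric, with periodic time. The main results are
the following.

\result{A}{Suppose $M$ has two dense Einstein domains whose constants $\eps$ have
different signs among $+,0,-$. If $M$ is closed and Lorentzian, both domains have
constant curvature and the universal cover of $M$ is conformal to the Einstein
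static universe $\R\times S^{n-1}$. If the signs are $+$ and $-$, both domains
have constant curvature for every $M$, closed or not, of any indefinite
signature.}

\result{B}{Up to conformal diffeomorphism, exactly $n+1$ closed connected
Lorentzian $n$-manifolds contain dense open conformal copies of the Mink-space,
of $\dS^n$ and of $\AdS^n$.}

Several earlier results are close to these. A null complete Einstein metric of
indefinite signature has no nonconstant Einstein rescaling~\cite{KM}. The
triality escapes this theorem because its three metrics have different domains.
For $n=4$ the constant curvature in (A) is a local fact, due to
Brinkmann~\cite{Br}, and what is new there is the global conclusion. For $n\ge5$
the local statement is false (\S\ref{sect:examples}); see \cite{GS} for the local
theory. Gover's almost Einstein manifolds~\cite{Go,CG}, and the Riemannian
manifolds with several such structures studied in \cite{GL}, come with a
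function $\sigma$ that is smooth on all of $M$. We have to prove that such a
function exists, and so must control an arbitrary conformal boundary.
Chru\'sciel's uniqueness theorems~\cite{Ch} take the boundary to be a
hypersurface. Frances~\cite{Fr} treats arbitrary embeddings. He extends them to
the boundary for Riemannian domains, while for general Cartan geometries his
boundary map is shown to reach the accessible points, a dense part of the
boundary.

We describe the whole boundary in \S\ref{sect:boundary}, obtain constant
curvature in \S\ref{sect:two}, and find the manifolds in \S\ref{sect:list}.

\section{The Boundary of an Einstein Domain}
\label{sect:boundary}

\subsection{The Normal Vector as a Parallel Tractor}

In this section the dot, the connection $\nabla$ and the Schouten tensor $P$
belong to $\hat g$. The Schouten tensor of $g$ is
$P+\sigma^{-1}\nabla\nabla\sigma-\frac12\sigma^{-2}(\nabla\sigma\cdot\nabla\sigma)\hat g$,
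and it equals $-\eps g/2$. Put $\mu=\nabla\sigma$ and define $\rho$ by
$2\sigma\rho+\mu\cdot\mu=\eps$. Then for each tangent vector $v$,
\begin{equation}
  v\sigma=\mu\cdot v,\qquad
  \nabla_v\mu=-\sigma Pv-\rho v,\qquad
  v\rho=P(\mu,v).
\label{eq:tractor}
\end{equation}
The last equation comes from differentiating the definition of $\rho$.

Eqs.~(\ref{eq:tractor}) define a parallel transport on $\R\oplus TM\oplus\R$ over
all of $M$. This is the standard tractor connection~\cite{BEG}. It preserves the
quadratic form $\langle I,I\rangle=2\sigma\rho+\mu\cdot\mu$, where
$I=(\sigma,\mu,\rho)$. A parallel tractor is determined by its first component,
its \textit{scale}. Parallel tractors of $\hat g$ and $\Omega^2\hat g$ correspond
by $\sigma\mapsto\Omega\sigma$, with the same inner products. On the null cone
they are the normal vectors of the hyperplanes used in \cite{ZG}. Along a
geodesic with tangent $v$,
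\begin{equation}
  \sigma''+P(v,v)\,\sigma=-\rho\;v\cdot v .
\label{eq:second}
\end{equation}

An Einstein domain thus carries a parallel tractor $I$, so far defined only on
$X$. Null completeness enters through the following continuation principle.

\result{C}{Let $c:[0,1]\to M$ be a piecewise smooth curve with $c(0)\in X$. If the
transport of $I(c(0))$ along $c$ has positive scale throughout, then $c$ lies in
$X$.}

First let $c(s)$ be a null geodesic of $\hat g$. Its affine parameter for $g$ is
$\int\sigma^{-2}ds$. This would stay finite up to a first exit from $X$, contrary
to completeness. Hence (C) holds for broken null geodesics.

Now suppose a general $c$ first leaves $X$ at $q=c(s_0)$. Take a basis of $T_qM$
consisting of null vectors. Follow geodesics in these $n$ directions in turn, for
parameters $t_1,\dots,t_n$, transporting the basis along the way. By the inverse
function theorem, the endpoint depends on $(t_i)$ by a local diffeomorphism. So
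$c(s)$ is joined to $q$ by broken null geodesics whose coordinate lengths tend to
zero as $s\uparrow s_0$. Since $I(c(s))$ has a limit with positive scale, its
scale stays positive along these paths. Thus $q\in X$, a contradiction.

\subsection{Sectors at a Boundary Point}

Fix $q\in\partial X$. Use normal coordinates $x$ at $q$ and put
$Q(x)=\hat g_q(x,x)$. Let $\tilde I=(\tilde\sigma,\tilde\mu,\tilde\rho)$ be a smooth
tractor field on a neighborhood $U$ of $q$. We call a set $C\subset X\cap U$ on
which $I=\tilde I$ a \textit{sector} at $q$ if it is of one of two kinds.
\begin{itemize}
\item \textit{Regular}: $\tilde\sigma(q)=0$, $d\tilde\sigma(q)\ne0$ and
  $C=\{\tilde\sigma>0\}$.
\item \textit{Conical}: $\tilde I(q)=(0,0,\rho_0)$ with $\rho_0\ne0$,
  $\tilde\sigma=-Qw$ with $w$ smooth and $w(q)=\rho_0/2$, and $C$ is a component of
  $U\cap\{\rho_0Q<0\}$. This requires $\eps=0$.
\end{itemize}
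Since $\sigma$ tends to zero on $\partial C\cap U$, a sector is open and closed in
$X\cap U$.

\result{D}{Near every $q\in\partial X$, the domain $X$ is a disjoint union of at
most three sectors.}

The main point is that every sequence $x_k\to q$ in $X$ has a subsequence inside
one sector. We begin by showing that $I(x_k)$ cannot blow up. Using any fibre
norm, we may assume
\[
  I(x_k)/|I(x_k)|\to I^0=(\sigma^0,\mu^0,\rho^0)\ne0 .
\]
Here $\sigma^0=0$, since otherwise (C), applied to the segment from $x_k$ to $q$,
gives $q\in X$. If $\mu^0\ne0$, choose $v$ with $\mu^0\cdot v>0$. If $\mu^0=0$,
choose $v$ with $\rho^0Q(v)<0$, which is possible because $Q$ is indefinite. Let
$s(t)$ be the scale of $I^0$ transported along $t\mapsto tv$. By
(\ref{eq:tractor}) and (\ref{eq:second}), on some interval $[-\delta,\delta]$ we
have $s'>0$ in the first case and $s''>0$ in the second. In both, $s>0$ on
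$(0,\delta]$.

The curves
\begin{equation}
  c_k(t)=tv+(1-t^2/\delta^2)\,x_k,\qquad |t|\le\delta,
\end{equation}
pass through $x_k$ and have the fixed endpoints $\pm\delta v$. Let $s_k$ be the
scale of $I(x_k)/|I(x_k)|$ transported along $c_k$. Then $s_k(0)>0$, and
$s_k\to s$ in $C^2$. For large $k$, $s_k$ is increasing in the first case and
convex in the second. Passing to a subsequence, and in the second case replacing
$v$ by $-v$ if necessary, we get $s_k>0$ on $[0,\delta]$.

By (C), $c_k([0,\delta])\subset X$. So $I(x_k)$ is the transport along $c_k$ of the
single tractor $I(\delta v)$. It therefore converges to a positive multiple $I_q$
of $I^0$, namely the transport of $I(\delta v)$ along the ray to $q$. By (C) again,
$tv\in X$ for $0<t\le\delta$, and $I(tv)\to I_q$ as $t\to0$.

We next build a sector containing the beginning of this ray. In the first case,
take a small disc in $X$ through $\delta v$, transverse to $v$. Transport $I$ from
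the disc along the coordinate lines in the direction $-v$. This defines
$\tilde I$ on a thin cylinder $U$ about $q$, in which $\tilde\sigma$ has positive
derivative in the direction $v$. By (C), the set $C=\{\tilde\sigma>0\}$ lies in $X$
and $I=\tilde I$ on it. It is a regular sector.

In the second case $I_q=(0,0,\rho_0)$. Let $\tilde I$ be its radial transport over
a ball $U$. Eq.~(\ref{eq:second}) along $t\mapsto tx$ has zero initial data and
source $-\tilde\rho\,Q(x)$. Hence $\tilde\sigma=-Qw$ with $w$ smooth and
$w(q)=\rho_0/2$. Shrink $U$ so that $w\ne0$, and let $C$ be the component of
$U\cap\{\rho_0Q<0\}$ that the ray enters. Given $x\in C$, join $v$ to $x$ by a path
$b(r)$ in the cone $\{\rho_0Q<0\}$. Transport $I_q$ along the ray to $tv$ and then
along $r\mapsto tb(r)$. The whole path has length $O(t)$, so (\ref{eq:tractor})
gives in turn
\begin{equation}
  \rho=\rho_0+O(t),\quad
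  \mu=-\rho_0tb+O(t^2),\quad
  \sigma=-\tfrac12\rho_0t^2Q(b)+O(t^3).
\end{equation}
The scale is positive on $tb(r)$ for small $t$. Thus $tx\in X$ and $I(tx)\to I_q$,
which forces $I(tx)=\tilde I(tx)$. Applying (C) along the ray to $x$ gives
$x\in X$ and $I(x)=\tilde I(x)$. So $C$ is a conical sector.

In either case fix a small $t_0>0$. For large $k$, the arc $c_k([0,t_0])$ lies in
$X\cap U$ and ends in $C$. Since $C$ is open and closed in $X\cap U$, we get
$x_k\in C$.

The open tangent cone of a sector is a half-space or a component of
$\{Q\ne0\}$. If two such cones meet, the sectors share points arbitrarily near
$q$. They then agree near $q$, because each is open and closed in $X$ there and
has connected intersection with arbitrarily small neighborhoods of $q$. At most
three of these cones can be pairwise disjoint. So there are at most three sectors,
and no sequence in $X$ can approach $q$ outside them. This proves (D).

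\subsection{Dense Domains}

When $X$ is dense, the sectors fit together.

\result{E}{If $X$ is a dense Einstein domain, the universal cover $\widetilde M$
has a parallel tractor whose scale is nonzero exactly over $X$. On each component
of the preimage of $X$ it is a constant multiple of $I$.}

It suffices to extend the line $\R I$ as a parallel line near each
$q\in\partial X$, since by density the local extensions agree. Density also
implies that the closed tangent cones of the sectors cover $T_qM$. Thus either
all sectors at $q$ are conical, or there are just two, both regular.

In the first situation $I$ is, on each sector, a constant multiple of the radial
transport of $(0,0,1)$. This smooth field is parallel on a dense set, hence
parallel.

In the second, the sectors are the two sides of a hypersurface $\Sigma$. The two
boundary values $I_1,I_2$ of $I$ are parallel along $\Sigma$. Their scales vanish
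and $\mu_2=\lambda\mu_1$ with $\lambda\neq0$, so $I_2-\lambda I_1=(0,0,r)$.
Differentiating along $v\in T\Sigma$ and taking middle components gives
$-(v\lambda)\mu_1=rv$. Since $\dim\Sigma\ge2$, it follows that $r=0$ and that
$\lambda$ is constant. Take $I$ on one side and $I/\lambda$ on the other. This
field is the transport of $I_1$ off $\Sigma$ along any transverse vector field,
so it is smooth and parallel. This proves (E).

\section{Two Dense Domains of Different Signs}
\label{sect:two}

By (E), two dense Einstein domains of different signs give a plane of parallel
tractors on $\widetilde M$. This plane is indefinite, unless one tractor is null
and orthogonal to the other. We treat the indefinite planes first.

We shall use that a null complete metric of constant curvature and indefinite
signature is complete (cf.~\cite{La}). Indeed, its developing map lifts all broken
null geodesics, so the neighborhoods constructed in the proof of (C) are evenly
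covered.

\subsection{The \dS\ and \AdS\ Case}
\label{sect:indefinite}

Suppose the plane is indefinite. One of the domains has $\eps\ne0$, and we
normalize its tractor $I$ so that $\eps=\pm1$. Choose $J$ in the plane with
$\langle I,J\rangle=0$ and $\langle J,J\rangle=-\eps$. Work on a component of the
lifted domain, with its Einstein metric $g$ in place of $\hat g$. Then
$I=\pm(1,0,\eps/2)$ and $J=(f,\xi,-\eps f/2)$, where
\begin{equation}
  \xi=\nabla f,\qquad \nabla_V\xi=\eps fV,\qquad g(\xi,\xi)=\eps(f^2-1).
\label{eq:obata}
\end{equation}
This is Obata's equation. On geodesically complete spaces it is studied by
following gradient lines to a critical point of $f$~\cite{Ke,KR}. We use the same
idea. However, these lines are not null, and we must first construct them from
null geodesics.

The field $\xi$ is conformal, so it preserves the Weyl tensor $W$ of type $(1,3)$.
By (\ref{eq:obata}) this reads $\nabla_\xi W=-2\eps fW$, and hence
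\begin{equation}
  \nabla_\xi\big[(f^2-1)W\big]=0 .
\label{eq:weyl}
\end{equation}
The points with $f^2\ne1$ are dense, since $J\pm I\ne0$. Let $p$ be one of them
and put $u_0=f(p)$. Changing the sign of $J$, we may assume $u_0\ge0$.

The function $f$ is affine on null geodesics, so there is a null geodesic
$\gamma:\R\to\widetilde M$ through $p$ with $f(\gamma(u))=u$. Set
$a=\eps(u^2-1)/2$ and $\ell=\xi-a\dot\gamma$. By (\ref{eq:obata}), $\ell$ is null
and parallel along $\gamma$, and $\ell f=a$. Null completeness lets us define
\begin{equation}
  \Phi(u,v)=\exp_{\gamma(u)}(v\ell),\qquad (u,v)\in\R^2,
\end{equation}
and $f\circ\Phi=u+av$. Write $\ell=\partial_v\Phi$, and let $k$ be $\dot\gamma$
transported along the $v$-lines. Integrating $\nabla_\ell\xi=\eps f\ell$ gives
\[
  \xi=ak+(1+\eps uv+\tfrac12\eps av^2)\,\ell .
\]
Eq.~(\ref{eq:obata}) also gives $R(U,V)\xi=\eps[(Uf)V-(Vf)U]$. By the pair symmetry
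of $R$, we get $R(\xi,\ell)\ell=\eps a\ell$. So $R(k,\ell)\ell=\eps\ell$ for $a\ne0$,
and by continuity for all $a$. The Jacobi field $\partial_u\Phi$ has initial value
$k$ and initial derivative zero, so it equals $k-\frac12\eps v^2\ell$. Therefore
\begin{equation}
  \xi=a\,\partial_u\Phi+(1+\eps uv+\eps av^2)\,\partial_v\Phi .
\end{equation}
Substitution shows that the solution of $a\,dv/du=1+\eps uv+\eps av^2$ with
$v(u_0)=0$ is
\begin{equation}
  v(u)=-\frac{2\eps(u-u_0)}{1-2uu_0+u^2}.
\end{equation}
On the closed interval between $u_0$ and $1$, the denominator is positive if
$u_0<1$ and negative if $u_0>1$. Thus $c(u)=\Phi(u,v(u))$ is a smooth curve with
$a\dot c=\xi$, running from $p$ to a point where $f=1$. By (\ref{eq:weyl}),
$(f^2-1)W$ is parallel along $c$, and it vanishes at the end. Hence $W(p)=0$.

An Einstein metric with $W=0$ has constant curvature. By density $M$ is
conformally flat, so the other domain has constant curvature too. This proves the
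last assertion of (A).

\subsection{The Minkowskian Case}
\label{sect:mink}

Now let $M$ be closed and Lorentzian. Let $X_0$ be a dense Ricci-flat domain and
$X_1$ a dense domain with constant $\eps=\pm1$. After passing to a finite cover,
$M$ is time oriented and the tractor $J$ of $X_1$ is defined on all of $M$. Call
its scale $\tau$, so that $X_1=\{\tau\ne0\}$. We show that \textit{every component
$X$ of $X_0$ is then isometric to the Mink-space.}

Let $g,\sigma,I$ belong to $X$, and put $f=\tau/\sigma$. In the metric $g$ we have
$I=(1,0,0)$ and $J=(f,\xi,\kappa)$, with $\kappa=\langle I,J\rangle$ constant and
\begin{equation}
  \xi=\nabla f,\qquad\nabla\nabla f=-\kappa g,\qquad g(\xi,\xi)=\eps-2\kappa f .
\end{equation}
If $\kappa\ne0$, the plane is indefinite, so $X$ is flat and complete. The lift of
$f$ to the Mink-space has exactly one critical point. Every deck transformation
fixes it and is therefore trivial.

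Let $\kappa=0$. Then $\xi$ is a parallel unit field. Suppose its flow $\phi_t$
exists at some point for $|t|<\delta$, and let $k$ be a null vector there. Then
$t\mapsto\exp(d\phi_tk)$ is also an integral curve, because a Killing field is a
Jacobi field along geodesics. Any two points of $X$ are joined by a broken null
geodesic, so the same $\delta$ works everywhere. Hence $\xi$ is complete, and $X$
is a metric product $\R\times Y$ with $Y=\{f=0\}$ connected.

Consider a null geodesic of $X$ on which $f$ increases, and use $f$ as its affine
parameter. The metric of $X_1$ is $f^{-2}g$, and $\int_1^\infty f^{-2}df$ is
finite. As $X_1$ is null complete, the geodesic reaches a point of $X_1$. At that
point $\tau>0$ and $\sigma\to0$. By (\ref{eq:second}) the zero of $\sigma$ is
simple, so the geodesic ends in a regular sector of $X$.

\textit{Suppose $\eps=1$.} Then $(Y,-g)$ is a Ricci-flat Riemannian manifold. It is
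complete, because its geodesics lift to null geodesics. In the regular sector
just found, the volume form of $g$ is $\sigma^{-n}$ times that of $\hat g$. So the
volume of $\{0\le f\le t\}$ grows at least like $t^{n-1}$, and $Y$ cannot be compact.

Thus $Y$ accumulates, inside some sector, at a point $q\in\partial X$ with
$\tau(q)=0$. At $q$ we have $\mu\cdot\mu=0$, and $\kappa=0$ says that $\mu$ is
orthogonal to the timelike vector $\nabla\tau$. So $\mu=0$ and the sector is
conical. It meets the spacelike hypersurface $\{\tau=0\}$ arbitrarily near $q$, so
it is the exterior of the light cone. Hence $Y$ contains a punctured neighborhood
of $q$ in that hypersurface. Since $\sigma=-Qw$, inversion of the coordinates turns
this neighborhood into an asymptotically Euclidean end. By the equality case of
the Bishop--Gromov volume comparison, $Y$ is Euclidean space.

\textit{Suppose $\eps=-1$.} We claim that again some sector of $X$ is the exterior
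of a light cone. Assume not, and let $T$ be a future timelike vector field on $M$.
In a regular sector $\mu$ tends to a nonzero null vector. In a sector inside a
light cone, $\mu\cdot\mu=-2\sigma\rho>0$. So by (D) and compactness, $T\sigma\ne0$
wherever $\sigma$ is small. Since $\sigma=\tau/f$, it follows that $T\sigma$ has one
sign on the connected set $\{f\ge t\}$, for large $t$. But $\xi$ is spacelike, so
$f$ increases along some future directed null geodesic and along some past
directed one. At their endpoints $\mu$ is null and has negative product with the
tangent. Thus $T\sigma$ has opposite signs there, a contradiction.

Let $q$ be the vertex of such a sector. Since $\kappa=0$, we have $\tau(q)=0$, and
$e=\nabla\tau(q)$ is spacelike. Use the inverted coordinates
$y=-2x/(\rho_0Q(x))$. In a narrow cone about the ray through $e$, for large
Euclidean norm $|y|$,
\begin{equation}
  g=\hat g_q+O(|y|^{-1}),\qquad f=\hat g_q(e,y)+O(1),
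\end{equation}
and each derivative of an error term gains a factor $|y|^{-1}$. So
$\xi=e+O(|y|^{-1})$, the Christoffel symbols are $O(|y|^{-2})$, and the curvature
tends to zero.

The orbit of a point $p$ far out on the ray is $te+O(\log t)$. Along it, $d\phi_t$
is parallel transport, and is bounded together with its inverse. Let $c$ be any
broken geodesic in $X$ starting at $p$. For large $t$, the curve $\phi_t\circ c$
stays within a bounded coordinate distance of $\phi_t(p)$, and parallel transport
along it tends to the identity. Since $\phi_t$ is an isometry, the curvature
vanishes along $c$. If $c$ is a loop, $\phi_t\circ c$ lies in a coordinate ball in
$X$ and is contractible. So $X$ is flat, simply connected and complete, as claimed.

\subsection{Two Examples}
\label{sect:examples}

Completeness cannot be dropped from the last assertion of (A). For $n\ge5$, let
$h$ be the product metric on $\dS^2\times S^{n-3}$ with radii chosen so that
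$\Ric(h)=-(n-2)h$. The cone $\hat g=-dr^2+r^2h$, $r>0$, is Ricci-flat but not
conformally flat, and $\nabla\nabla r^2=-2\hat g$. So $\sigma=1+br^2$ solves
(\ref{eq:tractor}) with $\rho=2b$ and $\eps=4b$. All three signs occur on dense
open sets.

The signs must also differ. Let $(Y,h)$ be any closed Riemannian manifold of
dimension $n-1$ with $\Ric(h)=(n-2)h$, and put $\hat g=dt^2-h$ on $S^1\times Y$.
Each function $|\cos(t-t_0)|$ defines a dense Einstein domain with $\eps=1$, whose
components carry the metric $ds^2-\cosh^2\!s\;h$. For $Y=S^2\times S^2$ these do not
have constant curvature.

\section{The Manifolds Realizing the Triality}
\label{sect:list}

\subsection{The Geometric Picture on the Universal Cover}

Let $E=\R\times S^{n-1}$ be the Einstein static universe, and put
\begin{equation}
  \vect{\zeta}(t,x)=(\cos t,\,x,\,\sin t)\in\mathcal{N}\subset\mathcal{M}^{2,n},
  \qquad Z(t,x)=(t+\pi,-x).
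\end{equation}
Then $E/\langle Z^2\rangle=S^1\times S^{n-1}$ is the space of null rays, and
$E/\langle Z\rangle=[\mathcal{N}]$. We use Liouville's theorem in the following
form (see \cite{Fr2}). A conformal local diffeomorphism from a connected open
subset of $E$ into $E$ is the restriction of a conformal transformation of $E$.
These transformations map onto $O(2,n)$ with kernel $\langle Z^2\rangle$.

For a nonzero $\m\in\mathcal{M}^{2,n}$, call the components of
$\{\m\cdot\vect{\zeta}\ne0\}\subset E$ the \textit{tiles} of $\m$, and give them the
metric with scale $|\m\cdot\vect{\zeta}|$. If $\m$ is null or timelike, the tiles
are Mink-spaces or copies of $\dS^n$ respectively. They have compact closures and
form a chain $T_j=Z^jT_0$, $j\in\mathbb{Z}$. If $\m$ is spacelike there are two
tiles, and the quotient of each by $Z^2$ is $\AdS^n$. Adjacent tiles share a
connected smooth wall. Closed tiles meet only in the closures of the walls between
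them. A tile has connected intersection with small balls about its boundary points.

\result{F}{Let $X$ be a dense Einstein domain in a closed Lorentzian $M$. Suppose
each component of $X$ is the Mink-space, $\AdS^n$, or a finite quotient of $\dS^n$.
Then $\widetilde M$ is conformal to $E$, and the preimage of $X$ is the union of the
tiles of one vector $\m$.}

By density $M$ is conformally flat, so it has a developing map
$D:\widetilde M\to E$. Let $X'$ be a component of the preimage of $X$. It covers a
space $T/\Delta$, where $T$ is a tile and $\Delta$ acts properly on all of $E$. By
Liouville's theorem, the composite $T\to X'\to E$ extends to a conformal
transformation. So $D$ maps $X'$ bijectively onto a tile, which we may take to be
$T$, and the stabilizer of $X'$ in $\pi_1(M)$ acts as $\Delta$. The parallel tractor
of (E) has scale $\m\cdot\vect{\zeta}\circ D$ on $X'$, hence everywhere. So the
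preimage of $X$ is $D^{-1}\{\m\cdot\vect{\zeta}\ne0\}$.

We show that $D$ maps the closure of $X'$ onto $\overline T$. Let $p_k\in X'$ with
$Dp_k\to z\in\partial T$. Since $\Delta$ acts properly on $E$, the projections of
$p_k$ leave every compact subset of $T/\Delta$. As $M$ is closed, (D) gives a
subsequence of them converging inside one sector. Take this sector small and
connected, and lift it to $X'$. We obtain $\delta_k\in\Delta$ such that
$\delta_k^{-1}p_k$ converges in $\widetilde M$. Both $Dp_k$ and $\delta_k^{-1}Dp_k$
then converge, so by properness only finitely many $\delta_k$ occur. Hence a
subsequence of $p_k$ converges to a point over $z$.

At any such point, the local inverse of $D$ on a small ball $B$ maps the connected
set $B\cap T$ into $X'$. Since $D$ is injective on $X'$, the point is unique. Thus
$D$ has a continuous section over $\overline T$ with image $\overline{X'}$.

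Along a wall of $T$, these local inverses enter a single component on the other
side, because the wall is connected. That component gives a section over the next
closed tile, agreeing with the first on the closure of the wall. Continuing, we
obtain a continuous section $E\to\widetilde M$. Its image is open and closed, so
$D$ is a diffeomorphism. This proves (F).

We can now finish (A). If one sign is zero, (F) applies by \S\ref{sect:mink}. If
the signs are $+$ and $-$, the domain with $\eps>0$ is complete of constant
curvature by \S\ref{sect:indefinite}. Its components are quotients of $\dS^n$, by
groups that are finite by the theorem of Calabi and Markus~\cite{CM}. So (F)
applies again.

\subsection{The Compactifications of Each Space}

Let one of the three standard spaces $X$ be dense in a closed Lorentzian $M$. By
(F), $M=E/\Gamma$, and $\Gamma$ permutes the tiles of a vector $\m$ transitively.

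When $X$ is the Mink-space or $\dS^n$, it is simply connected, and $\Gamma$ acts
simply transitively on the chain $(T_j)$. There are two possibilities.
\begin{itemize}
\item $\Gamma=\langle ZA\rangle$, where $A$ preserves $T_0$ and the time
  orientation. Thus $A$ is a similarity of the Mink-space or an isometry of
  $\dS^n$.
\item $\Gamma$ is infinite dihedral. It is generated by two conformal involutions
  without fixed points, exchanging $T_0$ with $T_1$ and with $T_{-1}$.
\end{itemize}
Conversely, each such group acts properly and cocompactly, because the closed
tiles are compact and locally finite. It acts freely, because each nontrivial
element of finite order is conjugate to one of the two involutions. So these are
all the compactifications. They come in continuous families, as one sees by taking
$A$ to be a boost.

When $X=\AdS^n$, the stabilizer of a tile is $\langle Z^2\rangle$, of index two in
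$\Gamma$. Hence
\begin{equation}
  M=(S^1\times S^{n-1})/\theta,\qquad
  \theta\in O(2,n),\quad\theta^2=1,\quad\theta\m=-\m .
\label{eq:theta}
\end{equation}
The fixed space $F$ of $\theta$ is a nondegenerate subspace of $\m^\perp$, which has
signature $(2,n-1)$. The involution fixes no null ray exactly when $F$ is definite.
So $F$ is zero, or timelike of dimension $1$ or $2$, or spacelike of dimension
$1,\dots,n-1$, and each choice gives a compactification. Two of them are conformally
diffeomorphic exactly when their involutions are conjugate in $O(2,n)$, that is,
when their fixed spaces have the same signature. Thus $\AdS^n$ is dense in exactly
$n+2$ closed manifolds.

\subsection{The Common Compactifications}

Suppose the manifold (\ref{eq:theta}) also contains a dense Mink-space or $\dS^n$.
By (F) this space comes from a null or timelike vector $\m'$. The group $\Gamma$ is
transitive on the tiles of $\m'$, while $Z^2$ preserves the sign of
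$\m'\cdot\vect{\zeta}$. So $\theta$ reverses that sign, and $\m'\in F^\perp$. This
excludes the timelike plane $F$, whose complement is spacelike.

In the other $n+1$ cases, $F^\perp$ is indefinite and contains vectors $\m'$ of all
three kinds. For each of them, $\{\m'\cdot\vect{\zeta}>0\}\subset S^1\times S^{n-1}$
projects injectively onto a dense subset of $M$. This proves (B). Explicitly, the
involutions are
\begin{equation}
  (t,x)\mapsto(t+\pi,\,A_kx),\qquad
  A_k=\diag(\underbrace{1,\dots,1}_{k},-1,\dots,-1),\quad 0\le k\le n-1,
\label{eq:list}
\end{equation}
together with $(t,x)\mapsto(-t,-x)$. The case $k=0$ is $[\mathcal{N}]$.

Symmetry singles out $[\mathcal{N}]$. If all Killing fields of one of the three
spaces extend to $M$, the Lie algebra of the stabilizer of its vector $\m'$
preserves $F\subset\m'^\perp$. The nonzero invariant subspaces of $\m'^\perp$ are
$\m'^\perp$ itself and, for null $\m'$, the line $\R\m'$. None is definite, so
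$F=0$.

In \cite{ZG} the extension of the \AdS/CFT correspondence rests on viewing
$[\mathcal{N}]$ as the boundary of a bulk space. An involution $\theta$ acts freely
on $\AdS^{n+1}=\{\vect{\zeta}\cdot\vect{\zeta}=1\}$ exactly when $F$ has no timelike
vector. So each of the $n$ manifolds given by (\ref{eq:list}) is the conformal
boundary of a smooth bulk $\AdS^{n+1}/\theta$. For the remaining manifold this
quotient has two orbifold points.

\section{Conclusion}

Among null complete vacuum spacetimes, only those of constant curvature can share
a closed conformal compactification with a spacetime whose cosmological constant
has another sign. The compactification is then a quotient of the Einstein static
universe. For the Mink-, \dS- and \AdS-spaces together there are exactly $n+1$
choices, and $[\mathcal{N}]$ is the one that retains their symmetries. The
regularity of conformal infinity needed for all this follows from the Einstein
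equations and null completeness.

For the signs $+$ and $-$, constant curvature needs neither compactness nor
Lorentzian signature. When one sign is zero and the two tractors are orthogonal,
we have used both, and we do not know whether they can be removed.

\begin{thebibliography}{99}

\bibitem{ZG} B.~Zhou and H.-Y.~Guo, Conformal triality of de Sitter, Minkowski and
anti-de Sitter spaces, arXiv preprint (December 2005).

\bibitem{KM} V.~Kiosak and V.~S.~Matveev, There are no conformal Einstein
rescalings of complete pseudo-Riemannian Einstein metrics, arXiv:0905.0262.

\bibitem{Br} H.~W.~Brinkmann, Einstein spaces which are mapped conformally on each
other, Math. Ann. \textbf{94} (1925) 119.

\bibitem{GS} J.~Gregorovi\v{c} and J.~\v{S}ilhan, The gap phenomenon for
conformally related Einstein metrics, arXiv:2401.03909.

\bibitem{Go} A.~R.~Gover, Almost conformally Einstein manifolds and obstructions,
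arXiv:math/0412393.

\bibitem{CG} S.~Curry and A.~R.~Gover, An introduction to conformal geometry and
tractor calculus, with a view to applications in general relativity,
arXiv:1412.7559.

\bibitem{GL} A.~R.~Gover and F.~Leitner, A class of compact Poincar\'e--Einstein
manifolds: properties and construction, arXiv:0808.2097.

\bibitem{Ch} P.~T.~Chru\'sciel, Conformal boundary extensions of Lorentzian
manifolds, J. Differential Geom. \textbf{84} (2010) 19.

\bibitem{Fr} C.~Frances, Rigidity at the boundary for conformal structures and
other Cartan geometries, arXiv:0806.1008.

\bibitem{BEG} T.~N.~Bailey, M.~G.~Eastwood and A.~R.~Gover, Thomas's structure
bundle for conformal, projective and related structures, Rocky Mountain J. Math.
\textbf{24} (1994) 1191.

\bibitem{La} J.~Lafuente L\'opez, A geodesic completeness theorem for locally
symmetric Lorentz manifolds, Rev. Mat. Univ. Complut. Madrid \textbf{1} (1988) 101.

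\bibitem{Ke} Y.~Kerbrat, Transformations conformes des vari\'et\'es
pseudo-riemanniennes, J. Differential Geom. \textbf{11} (1976) 547.

\bibitem{KR} W.~K\"uhnel and H.-B.~Rademacher, Einstein spaces with a conformal
group, Results Math. \textbf{56} (2009) 421.

\bibitem{Fr2} C.~Frances, G\'eom\'etrie et dynamique lorentziennes conformes,
Thesis, ENS Lyon (2002).

\bibitem{CM} E.~Calabi and L.~Markus, Relativistic space forms, Ann. of Math.
\textbf{75} (1962) 63.

\end{thebibliography}

\end{document}
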